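\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbf Z}

\begin{document}

\title{Enumeration of linear chord diagrams with random weights\\ and the freezing transition of random RNA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give an independent Gaussian energy to every possible chord on a backbone of $N$ vertices, and let $\Z_g(N)$ be the weighted number of diagrams of genus $g$ at inverse temperature $\beta$. In genus zero this is the Bundschuh--Hwa model of random RNA. We prove that for small $\beta$ and every $g\geq 0$,
$\E\log \Z_g(N)=fN+(3g-\frac32)\log N+O(1)$.
Thus the exponents of the Harer--Zagier numbers survive quenched disorder. For large $\beta$ the formula fails already in genus zero. This establishes, for this model, the predicted molten phase and its breakdown at low temperature.
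\end{abstract}

\section{Introduction}

A partial linear chord diagram is a set of chords with distinct endpoints attached to a backbone of $N$ vertices. Such diagrams record the base pairs of an RNA molecule. Each has a genus, which vanishes for secondary structures and otherwise measures the complexity of the pseudoknots \cite{OZ}. Starting from the formula of Harer and Zagier \cite{HZ}, Andersen, Penner, Reidys and Waterman \cite{APRW} computed the generating function of the number ${\bf c}_g(n)$ of diagrams of genus $g$ with $n$ chords and no unpaired vertex, and deduced
\begin{equation}\label{E:HZ}
{\bf c}_g(n)\sim k_g\,n^{3g-\frac32}\,4^n .
\end{equation}
They found the same exponent for their macromolecular diagrams. Asymptotics are now known even when $g$ grows with $n$ \cite{EFLW}.

These enumerations give all chords the same weight. In a given molecule some pairs bind much better than others, and the preferences stay fixed while the molecule folds. The relevance of (\ref{E:HZ}) to RNA therefore depends on whether its exponent persists for a typical choice of weights.

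The standard model for this question is due to Bundschuh and Hwa \cite{BH}. Let $\omega_{ij}$, for $i<j$, be independent standard Gaussian variables, let $\beta,z\geq0$, and put
$$
\Z_g(N)=\sum_{D}\ z^{\#\{\text{unpaired vertices of }D\}}\prod_{(i,j)\in D}e^{\beta\omega_{ij}},
$$
where $D$ runs over the diagrams of genus $g$ on $N$ vertices. If $z=0$, we take $N$ even. A nonzero mean of the $\omega_{ij}$ can be absorbed into $z$. By superadditivity, $N^{-1}\E\log\Z_0(N)$ tends to its supremum $f=f(\beta,z)$.

Physicists predict two phases. At high temperature the molecule should be \emph{molten}, with the exponent $3/2$ of the homogeneous polymer \cite{dG}. At low temperature it should be \emph{frozen}, and this exponent should be lost. The evidence consists of simulations \cite{Higgs,KMM,HT}, a two-replica computation and an instability argument \cite{BH}, and perturbative renormalization \cite{LW,DW}. We know of no proof that the molten phase exists for any $\beta>0$.

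We shall prove in Theorem \ref{T:molten} that for small $\beta$ and all $g\geq0$,
\begin{equation}\label{E:main}
\E\log\Z_g(N)=fN+\Bigl(3g-\frac32\Bigr)\log N+O(1).
\end{equation}
The range of $\beta$ does not depend on $g$. Moreover, for typical weights, $\Z_g(N)/\Z_0(N)$ is of order $N^{3g}$, and a given chord of length $d$ occurs in a random secondary structure with probability of order $d^{-3/2}$. On the other hand, Theorem \ref{T:frozen} gives, for all $\beta$,
$$
a(\beta):=\liminf_{N\to\infty}\frac{fN-\E\log\Z_0(N)}{\log N}\ \geq\ \frac{\beta^2}{8\bigl(\log(2+z)+\beta\sqrt{\log3}\,\bigr)} .
$$
So the exponent $a(\beta)$ equals $3/2$ on an interval and tends to infinity with $\beta$. In particular it is not analytic, and this is the sense in which we establish the transition.

Theorem \ref{T:frozen} is a short rigorous version of the instability argument in \cite{BH}. The main work is (\ref{E:main}). For directed polymers \cite{Bol} and pinning models \cite{Al,To}, weak disorder is treated by comparison with the averaged model. Here two diagrams share a positive fraction of their short chords, so $\E\Z_0^2/(\E\Z_0)^2$ grows exponentially for every $\beta>0$. We compare instead with a model in which only the chords passing over a few cuts are averaged. The cost of a cut is controlled by the number of chords over it that two independent samples share. That number can in turn be bounded by cutting at the endpoints of the shared chords. The two estimates together form an induction on $N$.

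Several questions remain open. Our range of $\beta$ is extremely small, and we do not show that there is a single critical point or that $f$ is singular there. We do not determine the growth of $fN-\E\log\Z_0(N)$ in the frozen phase, on which \cite{BH,KMM,HT} disagree. Finally, we treat neither energies derived from a four-letter sequence nor constraints on hairpin and helix lengths.

\section{Background and Notation}

\subsection{Diagrams and frames}

A \emph{diagram} on a finite ordered set $I$ is a set of disjoint pairs in $I$, called \emph{chords}. Collapsing the backbone gives a fatgraph with one vertex. If it has $n$ edges and $r$ boundary components, its \emph{genus} is $(n+1-r)/2$. The genus depends only on the cyclic order of $I$, so we may draw $I$ on a circle, and it is zero exactly when no two chords cross. We write $\Z_0(I)$ for the weighted number of genus zero diagrams on $I$, with $\Z_0(\emptyset)=1$.

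A \emph{frame} is a division of the circle into $2e$ arcs together with a pairing of the arcs. The union of two paired arcs is a \emph{band}. A diagram \emph{fits} the frame if every chord lies in a band and chords in the same band do not cross. It fits \emph{tightly} if, in addition, each band contains two chords joining the two extreme vertices of one arc to those of the other. The next lemma is the usual reduction of a one-face map to its scheme \cite{CMS}.

\begin{lemma}\label{L:frames}
Let $g\geq1$. Every diagram of genus $g$ fits a frame with at most $6g-3$ bands. Furthermore, there is a pairing of $12g-6$ arcs such that any diagram tightly fitting a frame with this pairing has genus $g$ and determines the arcs.
\end{lemma}

\begin{proof}
Delete the unpaired vertices, and then repeatedly delete chords joining cyclic neighbours. The remaining chords fall into $e$ maximal families of parallel chords. Cutting the original circle just before the first vertex on each side of each family gives a frame that the diagram fits. Keeping one chord per family preserves the genus and leaves boundary components of length at least three. Hence $2e\geq3(e+1-2g)$, that is, $e\leq6g-3$.

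For the second assertion, use the side pairing of a trivalent one-face map of genus $g$, which exists by \cite{WL}. Applied to a tightly fitting diagram, the procedure above returns this pairing and the given arcs.
\end{proof}

\subsection{Words}

Until Section \ref{S:frozen} we replace $e^{\beta\omega_{ij}}$ by $w_{ij}=e^{\beta\omega_{ij}-\beta^2/2}$, which has mean one, and $z$ by $y=ze^{-\beta^2/4}$. This multiplies every $\Z_g(N)$ by $e^{-N\beta^2/4}$ and only shifts $f$. We write $\|\cdot\|_q$ for $L^q$ norms with respect to the weights.

A \emph{word} on $I$ is an element $\sigma\in\{+1,0,-1\}^I$. It is \emph{closed} if its partial sums are nonnegative and its total sum $S(\sigma)$ is zero. A pair $i<j$ is a \emph{chord of $\sigma$} if $\sigma_i=+1$, $\sigma_j=-1$ and the subword strictly between them is closed. This depends only on the letters from $i$ to $j$. Closed words correspond bijectively to diagrams of genus zero.

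The nonzero letters lying in no chord are \emph{free}, and $m(\sigma)$ is their number. From left to right they read $-\cdots-+\cdots+$, and exchanging one of these $m+1$ patterns for another does not change the chords.

Give $\sigma$ the weight $y^{\#\{i:\sigma_i=0\}}\prod w_{ij}$, the product being over its chords. Let $G_I$ be the total weight of all words, and let $\mu_I$ be the resulting probability measure. A subscript $N$ stands for $I=\{1,\dots,N\}$.

For any positive chord weights, and given the chords and zeros, the $m+1$ patterns are equally likely. Hence $p(a)=\mu(m=a)/(a+1)$ is the probability that there are exactly $a$ free letters, all negative. In particular,
$$p_I(0)=\Z_0(I)/G_I.$$
We also put
$$
\phi(t)=\mu(e^{itS})=\sum_a p(a)\frac{\sin(a+1)t}{\sin t},\qquad
u=\sum_ap(a),\qquad Q=\sum_ap(a)^2,\qquad \gamma=\max_a\frac{p(a)}{a+1}.
$$
Note that $u=\mu\bigl(\frac1{m+1}\bigr)=\mu(S\in\{0,1\})$. We have
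\begin{gather}
|\phi(t)|\leq\min\Bigl(1,\frac u{|\sin t|}\Bigr),\qquad u\leq C\int_0^1|\phi|\,dt,\label{E:u}\\
Q=\frac2\pi\int_0^\pi\phi^2\sin^2t\,dt,\qquad Q\leq\gamma\leq\frac2\pi\int_0^\pi|\phi|\sin^2t\,dt.\label{E:Q}
\end{gather}
The bound on $u$ is Esseen's concentration inequality \cite{Es}, with an absolute constant. Eq.~(\ref{E:Q}) follows from orthogonality of the sines, $\sum(a+1)p(a)=1$ and $|\sin(a+1)t|\leq(a+1)|\sin t|$. Finally, set
$$U_N=\bigl(\E\sqrt{u_N}\bigr)^2 .$$

\subsection{Cutting the backbone}

Let $P$ be a partition of $I$ into consecutive intervals. A chord is \emph{outer} if it joins different parts, and \emph{inner} otherwise. Let $\mu_P$ be the product of the measures of the parts. This is $\mu_I$ with all outer weights set to one, so $p_P,\phi_P,u_P,Q_P,\gamma_P$ are defined, and $\phi_P$ is the product of the functions $\phi$ of the parts. If $W_P(\sigma)$ is the product of the weights of the outer chords of $\sigma$, then
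\begin{equation}\label{E:cut}
\mu_I=\frac{W_P}{R_P}\,\mu_P,\qquad R_P=\mu_P(W_P)=\frac{G_I}{\prod_{J\in P}G_J}.
\end{equation}
Let $X_P(\sigma,\sigma')$ be the number of outer chords common to two words. We write $\nu_I=\E\mu_I^{\otimes j}$ and $\nu_P=\E\mu_P^{\otimes j}$, where the number $j$ of words is clear from the context. Under $\nu_P$, different parts are independent.

\begin{lemma}\label{L:conv}
Suppose that $k\geq4$ of the parts of $P$ have length $L$. There are an absolute constant $C_1$ and numbers $U_*(k)>0$ such that
\begin{itemize}
\item[(a)] $\|\gamma_P\|_q\leq C_1U_L^3$ if $k\geq6q$;
\item[(b)] $\E u_P\leq C_1U_L/\sqrt k$ if $U_L\leq U_*(k)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{E:u}), each of these parts has $\int_0^\pi|\phi_i|^k\sin^2t\,dt\leq Cu_i^3$. So (\ref{E:Q}) and H\"older's inequality give $\gamma_P\leq C\prod_iu_i^{3/k}$. Independence and Jensen's inequality yield (a).

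For (b), let $\chi_m(t)=\frac{\sin(m+1)t}{(m+1)\sin t}$ with $m\geq1$. On $[0,1]$ we have $|\chi_m(t)|\leq e^{-c(m+1)^2t^2}$ if $(m+1)t\leq\pi$, and $|\chi_m(t)|\leq\frac{\pi}{2(m+1)t}$ otherwise. Hence $\int_0^1|\chi_m|^k\leq C/((m+1)\sqrt k)$. Separating the term $m=0$ and using Jensen's inequality gives
$$\|\phi_i\|_{L^k[0,1]}\leq u_i+(Cu_i/\sqrt k)^{1/k}.$$
By (\ref{E:u}), H\"older's inequality and independence,
$$\E u_P\leq C\bigl(U_L^{1/2}+(CU_L/\sqrt k)^{1/k}\bigr)^k.$$
For small $U_L$, the first term in the bracket is at most $1/k$ times the second.
\end{proof}

\section{Independent diagrams share few chords}

The first lemma bounds the cost of a cut in terms of overlaps. Its proof uses the quadratic replica coupling of Guerra and Toninelli \cite{GT}.

\begin{lemma}\label{L:moments}
Let $\mu$ be a probability measure on words that depends only on the inner weights, and let $R=\mu(W_P)$. If $\E'$ denotes expectation over the outer weights, then for every integer $k\geq1$,
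$$\E'R^{\pm k}\leq\mu^{\otimes2}\bigl(e^{7k^2\beta^2X_P}\bigr).$$
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{E:rep}
\E'\prod_{a=1}^kW_P(\sigma^a)=\exp\Bigl(\beta^2\sum_{a<a'}X_P(\sigma^a,\sigma^{a'})\Bigr),
\end{equation}
so H\"older's inequality settles the positive powers.

For the negative powers, replace each outer weight by $e^{B_e(t)-t/2}$, for $0\leq t\leq\beta^2$, where the $B_e$ are independent Brownian motions. This defines $W_t$ and $R_t$. Put
$$Y_t=\mu^{\otimes2}\bigl(W_t(\sigma)W_t(\sigma')\,e^{7k^2(\beta^2-t)X_P}\bigr).$$
Let $x_e$ be the probability of the outer chord $e$ under $W_t\mu/R_t$. Under the normalized measure on pairs that defines $Y_t$, let $\tilde x_e$ be the probability that $\sigma$ contains $e$, and let $\tilde X$ be the mean of $X_P$. By It\^o's formula, the drift of $R_t^{-k-2}Y_t$ is this process multiplied by
$$\tfrac12(k+2)(k+3)|x|^2-2(k+2)\,x\cdot\tilde x+(1-7k^2)\tilde X.$$
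Now $|x|^2$ is the mean of $X_P$ before tilting by an increasing function of $X_P$, so $|x|^2\leq\tilde X$ and the drift is nonpositive. The process is positive, hence a supermartingale. Compare its values at $t=0$ and $t=\beta^2$.
\end{proof}

Fix $z_0$, assume $0\leq z\leq z_0$, and put $\eta=10^{-5}$. We also fix an integer $b\geq10^4$ with $b^\eta\geq\max(2C_1,C_2)$, where $C_2$ is the absolute constant that appears at the end of the next proof.

\begin{proposition}\label{P:boot}
There are $\lambda,\beta_0,K>0$ depending only on $z_0$, with $7\cdot400^2\beta_0^2\leq\lambda/b$, such that the following hold for $\beta\leq\beta_0$.
\begin{itemize}
\item[(a)] For every partition $P$ with $r+1$ parts, $\nu_P(e^{\lambda X_P})\leq2^r$, and $\E R_P^{\pm k}\leq2^{r/b}$ for $1\leq k\leq400$.
\item[(b)] $U_N\leq KN^{-1/2+\eta}$ and $\|Q_N\|_2\leq KN^{-7/5}$.
\item[(c)] $\nu_N(m>t)\leq C\exp(-ct^2/N^{1+2\eta})$.
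\end{itemize}
\end{proposition}

\begin{proof}
Call a set $\Lambda\subset\mathbb N^2$ \emph{injective} if both coordinate projections are injective on it. For two words, let $X_\Lambda(\sigma,\sigma')$ count the $(a,a')\in\Lambda$ such that the $a$th free minus of $\sigma$ and the $a'$th free minus of $\sigma'$ lie at the same vertex. We prove by induction on $N$ that
$$\Psi_N:=\sup_{\Lambda\ \rm injective}\nu_N\bigl(e^{\lambda X_\Lambda}\bigr)\leq2.$$
Assume this for all lengths less than $N$.

\smallskip
\emph{Step 1: (a) holds when all parts are shorter than $N$.} Reveal the two words part by part, from the left. In each revealed word, number the free pluses from right to left. Let $\Lambda$ be the set of pairs of numbers that refer to the same vertex; it is injective. The $a$th free minus of the next part is joined to the $a$th of these pluses, if there is one. Hence exactly $X_\Lambda$ common outer chords end in that part. Since that part is independent of $\Lambda$, we get $\nu_P(e^{\lambda X_P})\leq2^r$. Lemma \ref{L:moments} and Jensen's inequality give the bound on $R_P$.

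\smallskip
\emph{Step 2: removing the cuts.} Suppose moreover that $r\leq b$, and let $E$ be an event depending on $j\leq4$ words. We claim that
\begin{equation}\label{E:transfer}
\nu_I(E)\leq2\,\nu_P(E)^{0.98}.
\end{equation}
Write $\mu_I^{\otimes j}(E)=A/R_P^j$ by (\ref{E:cut}). This quantity is at most one, so
$$\nu_I(E)\leq\E(A/R_P^j)^{0.99}\leq(\E A)^{0.99}(\E R_P^{-99j})^{0.01}.$$
By (\ref{E:rep}) and H\"older's inequality, $\E A\leq\nu_P(E)^{0.99}\nu_P(e^{600\beta^2X_P})^{0.01}$. Step 1 now gives (\ref{E:transfer}).

\smallskip
\emph{Step 3: (b) holds for all lengths $\ell\leq N$.} At $\beta=0$ the letters are independent, and $U_\ell\to0$ uniformly for $y\leq z_0$. By continuity, we can fix $N_0$ so that $U_\ell\leq U_*(b)$ for $N_0\leq\ell<bN_0$ and all sufficiently small $\beta$.

For $b\leq\ell\leq N$, let $P$ consist of $b$ parts of length $L=\lfloor\ell/b\rfloor$ and possibly a remainder. If $U_L\leq U_*(b)$, then the Cauchy--Schwarz inequality, the identity $\E'W_P=1$ and Lemma \ref{L:conv}(b) give
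\begin{equation}\label{E:Urec}
U_\ell\leq\E R_P^{-1}\cdot\E\mu_P\Bigl(\frac{W_P}{m+1}\Bigr)\leq2\,\E u_P\leq b^{-1/2+\eta}U_L.
\end{equation}
Iterating, we obtain $U_\ell\leq(bN_0/\ell)^{1/2-\eta}$.

Next, $Q^2$ is the probability that four independent words have only negative free letters and satisfy $m(\sigma^1)=m(\sigma^2)$ and $m(\sigma^3)=m(\sigma^4)$. So (\ref{E:transfer}), (\ref{E:Q}) and Lemma \ref{L:conv}(a) give
$$\E Q_\ell^2\leq2(\E\gamma_P^2)^{0.98}\leq2(C_1^2U_L^6)^{0.98}.$$
Since $0.98(3-6\eta)>14/5$, this proves (b) with a constant $K$ that depends only on $b$ and $N_0$.

\smallskip
\emph{Step 4: $\Psi_N\leq2$.} Expand $e^{\lambda X_\Lambda}=\sum_r\binom{X_\Lambda}r(e^\lambda-1)^r$. Fix $0=k_0<k_1<\dots<k_r\leq N$. Let $E$ be the event that the vertices $k_1,\dots,k_r$ all contribute to $X_\Lambda$, and on this event let $(a_i,a_i')\in\Lambda$ be the pair of ranks at $k_i$, with $a_0=a_0'=0$. Let $P$ be obtained by cutting just after each of these vertices.

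No chord passes over a free minus, so $W_P=1$ on $E$. Furthermore, the two words restricted to $J_i=(k_{i-1},k_i]$ have exactly $a_i-a_{i-1}$ and $a_i'-a_{i-1}'$ free letters, all negative. Therefore
$$
\mu_N^{\otimes2}(E)\leq R_P^{-2}\sum_{(a_i,a_i')\in\Lambda}\ \prod_{i=1}^rp_{J_i}(a_i-a_{i-1})\,p_{J_i}(a_i'-a_{i-1}')\leq R_P^{-2}\prod_{i=1}^rQ_{J_i}.
$$
For the last inequality, sum successively over $i=r,\dots,1$, using the Cauchy--Schwarz inequality and the injectivity of $\Lambda$.

Either $P$ is trivial or Step 1 applies, so $\|R_P^{-2}\|_2\leq2^r$. The $Q_{J_i}$ are independent, whence
$$\Psi_N\leq\sum_{r\geq0}\Bigl(2(e^\lambda-1)K\sum_{\ell\geq1}\ell^{-7/5}\Bigr)^r.$$
Choose $\lambda$ so that the bracket equals $1/2$, and then choose $\beta_0$. Neither choice depends on $N$. This closes the induction and proves (a) and (b).

\smallskip
For (c), let $B_N$ be the largest squared subgaussian norm of $S$ under $\nu_\ell$, for $\ell\leq N$. Squared subgaussian norms of independent centered variables are subadditive up to an absolute factor, and (\ref{E:transfer}) costs another absolute factor \cite[Propositions 2.5.2 and 2.6.1]{Ve}. Cutting into at most $b$ parts thus gives $B_{bN}\leq C_2bB_N$, and so $B_N\leq CN^{1+2\eta}$. Given $m$, we have $|S|\geq m/2$ with probability at least $1/2$, and (c) follows.
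\end{proof}

\section{Weighted diagrams of genus zero}

From now until Section \ref{S:frozen} we assume $\beta\leq\beta_0$, and constants may depend on $\beta$ and $z$. To remove the loss $N^\eta$ in Proposition \ref{P:boot}, we show that a cut hardly affects the law of $S$.

\begin{lemma}\label{L:decouple}
Let $I$ be the concatenation of $A$ and $B$, where $|A|,|B|\geq N^{1/3}$. Then, for $|t|\leq N^{-1/3}$,
$$\E|\phi_I(t)-\phi_A(t)\phi_B(t)|\leq CN^{-1/50}.$$
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Put $r=\lceil\log_2N\rceil$ and $s=\lfloor N^{1/4}\rfloor$. Let $P$ be given by cuts $c_{-r},\dots,c_r$ spaced $s$ apart, with $c_0$ between $A$ and $B$. Let $h=e^{itS'}$, where $S'$ is the sum of the letters in the two extreme parts. Since $|h-e^{itS}|\leq2rs|t|\leq CN^{-1/50}$, it suffices to compare the means of $h$.

Let $W^0$ be $W_P$ with the chords over $c_0$ omitted, and let $R^0=\mu_P(W^0)$. Then
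$$
\mu_I(h)-(\mu_A\otimes\mu_B)(h)=\frac{\Delta}{R_PR^0},\qquad
\Delta=\mu_P^{\otimes2}\bigl((h(\sigma)-h(\sigma'))\,W_P(\sigma)W^0(\sigma')\bigr).
$$
Write $w_e=1+\xi_e$, and expand $\Delta$ as a sum over sets of marked outer chords of $\sigma$ and of $\sigma'$.

Suppose that no marked chord passes over $c_{-i}$ or $c_j$ for some $i,j>0$, and take the least such $i$ and $j$. Exchange between the two words all letters and marks to the left of $c_{-i}$ and to the right of $c_j$. This is a weight-preserving involution which changes the sign of $h(\sigma)-h(\sigma')$, so these terms cancel. In the remaining terms the marked chords form a \emph{cover}, meaning that they pass over all the negative cuts or over all the positive cuts.

Now expand $\E'|\Delta|^2$, which involves four words. Only terms in which every marked chord is marked at least twice contribute. The moments of $\xi$ are nonnegative, so the markings of one chord contribute in total at most
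$$6\,\E\xi^2+4\,\E\xi^3+\E\xi^4=e^{6\beta^2}-1=:\theta.$$
Let $\mathcal O$ be the set of outer chords occurring in at least two of the words, and let $F$ be the event that one of them passes over two cuts. Outside $F$, a cover contained in $\mathcal O$ has at least $r$ chords. Thus
\begin{equation}\label{E:Delta}
\E|\Delta|^2\leq4\,\nu_P\Bigl(\sum_{\text{covers }T\subset\mathcal O}\theta^{|T|}\Bigr)
\leq4\,\nu_P\bigl((1+2\theta)^{|\mathcal O|}({\bf1}_F+2^{-r})\bigr).
\end{equation}
By H\"older's inequality and Proposition \ref{P:boot}(a),
$$\nu_P\bigl((1+2\theta)^{2|\mathcal O|}\bigr)\leq\nu_P(e^{24\theta X_P})\leq2^{(2r+1)/b}\leq CN^{2/b}.$$
The same upper bound holds for $\E(R_PR^0)^{-2}$.

On $F$, two of the words share a chord that passes over some cut $c$ and ends $\ell>s$ vertices after it. Fix the two words, $c$ and $\ell$. Let $J$ consist of these $\ell$ vertices, and make an extra cut after $J$ if there is not one already. On this event no chord passes over the extra cut from a vertex of $J$. The restrictions to $J$ have only negative free letters, and their numbers form a pair in an injective set determined by the letters before $c$.

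As in Step 4, the event therefore has $\mu_P^{\otimes2}$-probability at most $R^{-2}Q_{P|J}$. Here $R$ is the ratio (\ref{E:cut}) for the part split by the extra cut, and $P|J$ is the induced partition of $J$. By (\ref{E:Q}), we have $Q_{P|J}\leq Q_{J'}$ for the longest part $J'$ of $J$, and $|J'|\geq\ell/(2r+1)$. Summing over $c$ and $\ell$ by Proposition \ref{P:boot}(b) gives $\nu_P(F)\leq Cr^3s^{-2/5}$.

Inserting these bounds in (\ref{E:Delta}) and using the Cauchy--Schwarz inequality twice, we find
$$\E|\Delta/(R_PR^0)|\leq CrN^{2/b-1/40}\leq CN^{-1/50}.\qedhere$$
\end{proof}

\begin{lemma}\label{L:clt}
Let $\epsilon=1/2500$. There is $v>0$ such that
\begin{equation}\label{E:clt}
\sup_{|t|\leq1}\E\bigl|\phi_N(t)-e^{-vNt^2/2}\bigr|\leq CN^{-\epsilon}.
\end{equation}
Furthermore, $U_N\leq CN^{-1/2}$, and with probability at least $1-CN^{-\epsilon}$,
\begin{equation}\label{E:window}
\mu_N\bigl(\sqrt{vN}\leq m\leq2\sqrt{vN}\bigr)\geq\tfrac12.
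\end{equation}
\end{lemma}

\begin{proof}
Put $v_L=\nu_L(S^2)/L$. By Jensen's inequality, $3Lv_L+1=\nu_L((m+1)^2)\geq U_L^{-2}$. So $v_L\geq cL^{-2\eta}$ for large $L$.

Let $N^{0.99}\leq L\leq3N^{0.99}$ and $|t|\leq N^{-0.499}$. Cut the $N$ vertices into $k=\lfloor N/L\rfloor$ parts, all of length $L$ except the last, which is shorter than $2L$. Repeated use of Lemma \ref{L:decouple} gives $\E|\phi_N-\prod_j\phi_j|\leq CN^{-1/100}$.

Put $x=t^2L^{1+2\eta}$. Since $|S|\leq m$, Proposition \ref{P:boot}(c) gives
$$\E(1-\phi_L)=\tfrac12Lv_Lt^2+O(x^2),\qquad \E(1-\phi_j)^2=O(x^2).$$
The $\phi_j$ are independent and lie in $[-1,1]$, and $|\prod\phi_j-e^{-\sum(1-\phi_j)}|\leq\sum(1-\phi_j)^2$. Hence
\begin{equation}\label{E:vL}
\E\bigl|\phi_N(t)-e^{-v_LNt^2/2}\bigr|\leq C\bigl(N^{-1/100}+kx^2+\sqrt k\,x\bigr)\leq CN^{-1/400}.
\end{equation}
Given $L\leq L'\leq2L$ large, apply this to both lengths, with a common $N$ and $t=(v_LN)^{-1/2}$. We get $v_{L'}/v_L=1+O(L^{-1/400})$. Consequently $v_L=v(1+O(L^{-1/400}))$ for some $v>0$, and (\ref{E:vL}) proves (\ref{E:clt}) for $|t|\leq N^{-0.499}$. For the remaining $t$, the Gaussian term is negligible, and $\E|\phi_N|\leq(U_N/|\sin t|)^{1/2}\leq CN^{-\epsilon}$ by (\ref{E:u}).

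Next, take $b$ parts of length $L=\lfloor N/b\rfloor$ as in (\ref{E:Urec}). Since $b\epsilon\geq1$,
$$U_N\leq2\,\E u_P\leq C\int_0^1\bigl(e^{-vLt^2/2}+CL^{-\epsilon}\bigr)^b\,dt\leq CN^{-1/2}.$$

Finally, let $M=\sqrt{vN}$. Given $m$, the sum $S$ is uniform on $\{-m,-m+2,\dots,m\}$. So if $S/M$ tends to a standard Gaussian along a sequence of weight configurations with $M\to\infty$, then $m/M$ tends to the law with density $\sqrt{2/\pi}\,x^2e^{-x^2/2}$ on $x>0$. This law gives $[1,2]$ a mass greater than $0.53$.

Arguing by contradiction, there is therefore a constant $T$ such that (\ref{E:window}) holds whenever $M\geq T$ and $\int_0^T|\phi_N(t/M)-e^{-t^2/2}|\,dt\leq1/T$. Now apply (\ref{E:clt}) and Markov's inequality.
\end{proof}

\begin{proposition}\label{P:planar}
We have $\|p_N(0)\|_4\leq CN^{-3/2}$. If $z>0$ or $N$ is even, then also
$$\E\log p_N(0)\geq-\tfrac32\log N-C.$$
\end{proposition}

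\begin{proof}
We may assume that $N$ is large, and that $z>0$ or $N$ is even. For any partition $P$, let $\bar\mu$ be $\mu_P$ conditioned on the word being closed, and put $\bar R=\bar\mu(W_P)$. Then
\begin{equation}\label{E:p0}
p_N(0)=p_P(0)\,\bar R/R_P.
\end{equation}

\emph{The upper bound.} Let $P$ consist of $144$ long parts of length $L=\lfloor(N-1)/144\rfloor$, followed by singletons. Group the parts into three consecutive arcs $A_1,A_2,A_3$, each containing $48$ long parts. Let $p_i$ and $\gamma_i$ refer to the product measure on $A_i$. By Lemmas \ref{L:conv} and \ref{L:clt}, $\|\gamma_i\|_8\leq CN^{-3/2}$.

Read the complement $B_i$ of $A_i$ in cyclic order, and let $\mu^{(i)}$ be the product measure on its words. Put $\Xi_i=(\mu^{(i)})^{\otimes2}(e^{\lambda X_i})$, where $X_i$ counts the common outer chords within $B_i$. Then $\Xi_i$ is independent of $\gamma_i$, and $\E\Xi_i\leq C$.

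A noncrossing diagram induces on $B_i$ a configuration of chords, unpaired vertices, and some number $a$ of vertices paired into $A_i$. This configuration corresponds to $a+1$ words on $B_i$. Its probability under $\bar\mu$ is therefore its probability under $\mu^{(i)}$ multiplied by
$$\frac{p_i(a)}{(a+1)\,p_P(0)}\leq\frac{\gamma_i}{p_P(0)}.$$
In particular, $p_P(0)\leq\gamma_i$. Every chord lies within some $B_i$, so $X_P\leq3\max X_i$, and
\begin{equation}\label{E:cond}
\bar\mu^{\otimes2}\bigl(e^{\lambda X_P/3}\bigr)\leq p_P(0)^{-2}\sum_{i=1}^3\gamma_i^2\,\Xi_i.
\end{equation}
Lemma \ref{L:moments} now gives $\E(p_P(0)\bar R)^8\leq\sum_i\E\gamma_i^8\,\E\Xi_i\leq CN^{-12}$. Since $\|R_P^{-1}\|_8\leq C$, eq.~(\ref{E:p0}) proves the upper bound.

\smallskip
\emph{The lower bound for typical weights.} Concatenate two independent words with $m$ and $m'$ free letters. Counting the pairs of patterns shows that the result has $m''$ free letters with probability
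\begin{equation}\label{E:CG}
\frac{m''+1}{(m+1)(m'+1)},\qquad m''=|m-m'|,\ |m-m'|+2,\ \dots,\ m+m'.
\end{equation}
Let $\mathcal G$ be the event that (\ref{E:window}) holds in every long part, and put $M=\sqrt{vL}$. The complement of $\mathcal G$ has probability at most $CN^{-\epsilon}$.

On $\mathcal G$, the following holds with $\mu_P$-probability at least $c$: every long part has $m\in[M,2M]$, the singletons together have at most one free letter, and the total number is even. (For $z=0$ the parity is automatic.) Concatenate from right to left. By (\ref{E:CG}), each step keeps $m$ in $[M,2M]$ with probability at least $c$. The last step but one produces the value of $m$ in the first part with probability at least $c/M$, and the last step then produces zero with probability at least $c/M^2$.

Thus $p_P(0)\geq cN^{-3/2}$ on $\mathcal G$. The event $\mathcal G$ depends only on the inner weights, so Lemma \ref{L:moments} and (\ref{E:cond}) give $\E[\bar R^{-1};\mathcal G]\leq C$. By (\ref{E:p0}),
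$$\E[-\log p_N(0);\mathcal G]\leq\tfrac32\log N+C.$$

\emph{The remaining weights.} Since $4\eta<\epsilon/2$, the Cauchy--Schwarz inequality completes the proof once we know that
\begin{equation}\label{E:crude}
\|\log p_N(0)\|_2\leq CN^{4\eta}.
\end{equation}
For this, let $P$ instead consist of $k=\lceil N^{3\eta}\rceil$ nearly equal parts and one singleton. Put $L=N/k$, and let $m_1,\dots,m_k$ be the numbers of free letters in the $k$ parts. They are independent under $\nu_P$. Each exceeds $L^{1/2+2\eta}$ with probability at most $Ce^{-cL^{2\eta}}$, by Proposition \ref{P:boot}(c), and exceeds $c\sqrt L$ with probability at least $1/3$, by (\ref{E:window}). So $2\max m_i\leq\sum m_i$ with $\nu_P$-probability at least $1-N^{-8}$.

Let $\mathcal G'$ be the event that this inequality has $\mu_P$-probability at least $1/2$. Its complement has probability at most $2N^{-8}$. When the inequality holds and the singleton corrects the parity, (\ref{E:CG}) shows that some choice of patterns closes the word. Thus $p_P(0)\geq c(N+1)^{-k-1}$ on $\mathcal G'$.

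Lemma \ref{L:moments} gives $\E'\bar R^{-1}\leq p_P(0)^{-2}\mu_P^{\otimes2}(e^{\lambda X_P})$. By (\ref{E:p0}) and Proposition \ref{P:boot}(a), it follows that $\E[p_N(0)^{-1/2};\mathcal G']\leq N^{Ck}$, and hence $\|{\bf1}_{\mathcal G'}\log p_N(0)\|_2\leq Ck\log N$.

Finally, $|\log p_N(0)|\leq CN+2\sum_{i<j}|\log w_{ij}|$, which has $L^4$ norm at most $CN^2$. So the complement of $\mathcal G'$ contributes $O(1)$ to (\ref{E:crude}).
\end{proof}

\section{Weighted diagrams of genus $g$}

We can now prove the main result.

\begin{theorem}\label{T:molten}
For every $z_0$ there is $\beta_0>0$ with the following property. If $0\leq z\leq z_0$, $0\leq\beta\leq\beta_0$ and $g\geq0$, then as $N\to\infty$, through even values if $z=0$,
$$\E\log\Z_g(N)=fN+\Bigl(3g-\frac32\Bigr)\log N+O(1).$$
Furthermore,
$$\E\Bigl|\log\frac{\Z_g(N)}{\Z_0(N)}-3g\log N\Bigr|=O(1).$$
\end{theorem}

\begin{proof}
Proposition \ref{P:boot}(a) for a single cut gives
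$$|\E\log G_{N+N'}-\E\log G_N-\E\log G_{N'}|\leq\log2,$$
so $\E\log G_N$ differs from a linear function of $N$ by $O(1)$. Proposition \ref{P:planar} shows that the slope is $f$ and proves the case $g=0$.

Let $g\geq1$. Given a frame with $e$ bands, let $P$ be the partition of the backbone at the ends of its arcs. Each band $B$ is a union of at most three parts. Regard $B$ as an ordered set in its own right, and let $R_B$ be its ratio (\ref{E:cut}) for these parts. The total weight of the diagrams fitting the frame, divided by $G_N$, is
$$G_N^{-1}\prod_B\Z_0(B)=R_P^{-1}\prod_Bp_B(0)R_B.$$
The factors belonging to different bands are independent. By Propositions \ref{P:boot} and \ref{P:planar}, the expectation is at most
$$\|R_P^{-1}\|_2\prod_B\|p_B(0)\|_4\|R_B\|_4\leq C\prod_B|B|^{-3/2}.$$
A band of size $\ell$ splits into two arcs in at most $\ell$ ways, and a frame has at most $N$ rotations. Hence Lemma \ref{L:frames} gives
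\begin{equation}\label{E:upper}
\E\frac{\Z_g(N)}{G_N}\leq C\sum_{e\leq6g-3}N\sum_{\ell_1+\dots+\ell_e=N}\ \prod_i\ell_i^{-1/2}\leq CN^{3g-3/2}.
\end{equation}

Conversely, take $e=6g-3$ and the pairing of Lemma \ref{L:frames}, and cut only after even vertices. There are at least $cN^{2e}$ such frames, and distinct sets of cuts have disjoint sets of tightly fitting diagrams. For one frame, the total weight of these diagrams is a product of $2e$ chord weights and of $e$ genus zero partition functions on $N-4e$ vertices in all. By the case $g=0$, its expected logarithm is at least $fN-\frac32e\log N-C$. Concavity of the logarithm yields
\begin{equation}\label{E:lower}
\E\log\Z_g(N)\geq2e\log N+fN-\tfrac32e\log N-C=fN+\bigl(3g-\tfrac32\bigr)\log N-C.
\end{equation}

Put $Y=\Z_g(N)/(G_NN^{3g-3/2})$. By (\ref{E:upper}) and (\ref{E:lower}), or by Proposition \ref{P:planar} if $g=0$, we have $\E Y\leq C$ and $\E\log Y\geq-C$. Thus $\E|\log Y|\leq C$ for every $g\geq0$, and both assertions follow.
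\end{proof}

\begin{corollary}
Under the same hypotheses, choose a genus zero diagram with probability proportional to its weight, and let $P_{ij}$ be the probability that it contains the chord $(i,j)$. Assume that $j-i$ is odd if $z=0$, and put $d=\min(j-i,N-j+i)$. Then, uniformly in $i,j,N$,
$$\E\bigl|\log P_{ij}+\tfrac32\log d\bigr|\leq C.$$
\end{corollary}

\begin{proof}
By rotation we may take $i=1$. Let $P$ consist of $\{1\}$, $A=(1,j)$, $\{j\}$ and $B=(j,N]$. Then
$$P_{1j}=\frac{w_{1j}\,p_A(0)\,p_B(0)}{(2+y)^2R_P\,p_N(0)}.$$
Now apply Propositions \ref{P:boot} and \ref{P:planar}, noting that $(|A|+1)(|B|+1)/N$ lies between $d/2$ and $d$.
\end{proof}

\section{Low temperature}\label{S:frozen}

We return to the weights $e^{\beta\omega_{ij}}$ and $z$. The idea of the next proof, to look for one exceptionally favourable helix of logarithmic length, is that of \cite{BH}.

\begin{theorem}\label{T:frozen}
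For all $\beta>0$ and $z\geq0$,
$$a(\beta)\geq\frac{\beta^2}{8f},\qquad\text{where}\qquad\log(2+z)\leq f\leq\log(2+z)+\beta\sqrt{\log3}.$$
For example, if $z\leq1$ and $\beta\geq14$, then $a(\beta)>3/2$, and (\ref{E:main}) fails for $g=0$.
\end{theorem}

\begin{proof}
At $\beta=0$ we have $f=\log(2+z)$, and Jensen's inequality gives the lower bound on $f$. There are at most $3^N$ diagrams of genus zero, and the energy of each has variance at most $N/2$. So the expected maximal energy is at most $N\sqrt{\log3}$, which gives the upper bound.

Write $F(N)=\E\log\Z_0(N)$, and let $\ell=\lceil\beta^2\log N/(8f^2)\rceil$. On a circle with $2N+2\ell$ vertices, choose $k=\lfloor N/\ell\rfloor$ disjoint arcs of length $\ell$ in one half. Join the $j$th arc to its antipode by $\ell$ parallel chords, and let $T_j$ be the sum of their energies.

The $j$th helix leaves two arcs $A_j,B_j$ of $N$ vertices each. Every chord of another helix has one end in $A_j$ and one in $B_j$. Therefore $\Z_0(A_j)$ and $\Z_0(B_j)$ are independent of $(T_1,\dots,T_k)$. Moreover,
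$$\Z_0(2N+2\ell)\geq e^{\beta T_j}\Z_0(A_j)\Z_0(B_j)$$
for every $j$. The $T_j$ are independent Gaussian variables of variance $\ell$. Choosing $j$ to maximize $T_j$, we obtain
$$f\cdot(2N+2\ell)\geq F(2N+2\ell)\geq2F(N)+(1-o(1))\,\beta\sqrt{2\ell\log N}.$$
With our choice of $\ell$, this reads $fN-F(N)\geq\bigl(\beta^2/(8f)-o(1)\bigr)\log N$.
\end{proof}

\end{document}
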